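\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\nt}{\bm{\nu}^\top\bm{\theta}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Loss-Matched Chain of Mach-Zehnder Interferometers with a Single Squeezed Resource}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical sensor networks usually share squeezed light by splitting it among their nodes.
With squeezing $r$, transmission $\eta$ and $\bar n_T$ photons, they estimate the average of $d$ phases with variance $(e^{-2r}+\Lambda)/\bar n_T$, where $\Lambda=1/\eta-1$.
Here we show that the same components reach $(e^{-2r}/d+\Lambda)/\bar n_T$ when they are connected in a chain and each node detects the same fraction of the beam as it loses.
The result holds for every network size and every loss level.
We prove that, for bright and equally illuminated sensors, it is the best variance of any protocol that probes each sensor once with this amount of squeezing, including protocols with non-Gaussian states, feed-forward or error correction.
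For the parameters of a recent six-node experiment, the predicted noise reduction rises from 4.4~dB to 7.6~dB.
The chain handles arbitrary weights, also gains at low intensity, and approaches the loss limit for many linear combinations at once.
\end{abstract}

\maketitle

Squeezed vacuum at the dark port of an interferometer lowers its phase noise below the standard quantum limit (SQL)~\cite{Caves}.
Distributed quantum sensing (DQS) carries this idea to $d$ separate sensors whose phases are needed only through a weighted sum.
The established architecture is a star: one nonclassical beam is divided at a central node and the sensors are probed in parallel~\cite{Zhuang,Guo,Xia,Malitesta,Pezze,Ge,Puzio}.
Yan {\it et al.}~\cite{Yan} realized it with six Mach-Zehnder interferometers (MZIs).
They derived and observed the variance
\be \label{star}
\Delta^2(\nt)_{\rm star}=\frac{e^{-2r}+\Lambda}{\bar n_T},
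\ee
where $\bm\nu$ is the weight vector, with $\sum_j|\nu_j|=1$, $r$ is the squeezing strength, $\bar n_T$ is the total photon number, and $\Lambda=1/\eta-1$ for transmission $\eta$.
We omit their multipass factor, which rescales all variances below in the same way.

The term $\Lambda/\bar n_T$ is the loss limit, which no probe can overcome~\cite{Escher,DM,Albarelli}.
The term $e^{-2r}/\bar n_T$ is the larger of the two in the experiment, and it does not decrease when the photons are spread over more sensors.
Signals add coherently when a beam picks them up in series~\cite{Higgins,Fraisse}, but losses accumulate too.
In recent proposals for cascaded networks, the advantage under loss is accordingly confined to a finite range of sizes~\cite{Marchese,CCR}.
For one phase probed many times, Koppell and Kasevich~\cite{Koppell} reached the loss limit with a graded chain of interferometers.
Their chain is equivalent to a cavity whose output coupling matches its loss, a relative of signal recycling~\cite{Meers}.
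Applied to distinct sensors, however, it weights them geometrically and does not measure their average.

In this manuscript, we show that a serial network keeps its advantage at every size if part of the beam is detected at each node.
We use the components of Ref.~\cite{Yan}: one squeezer, $d-1$ beam splitters, $d$ lossy MZIs with their coherent inputs, and $d$ balanced homodyne detectors (BHDs).
The beam splitters are placed between the MZIs instead of before them.
When their transmissions match the loss, the squeezing term in Eq.~(\ref{star}) is divided by $d$ for the average phase, and the loss term is unchanged.
We prove a matching lower bound for general quantum protocols, and we find the best passive network on any acyclic layout.
Coherent accumulation and loss matching are ideas from the works cited above.
To our knowledge, the chain with local taps, its sensitivity and the two optimality results are new.
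The work is theoretical, and all our numerical values are evaluations of closed formulas.\\

\begin{figure*}[t]
\[
\begin{array}{ccccccccccccccc}
 & & \alpha_1 & & & & \alpha_2 & & & & & & \alpha_d & & \\
 & & \downarrow & & & & \downarrow & & & & & & \downarrow & & \\
\text{squeezer} & \to & \boxed{\theta_1,\eta_1} & \to & T_1 & \to & \boxed{\theta_2,\eta_2} & \to & T_2 & \to & \cdots & \to & \boxed{\theta_d,\eta_d} & \to & \hat Q_d\\
 & & & & \downarrow & & & & \downarrow & & & & & & \\
 & & & & \hat Q_1 & & & & \hat Q_2 & & & & & &
\end{array}
\]
\caption{\textbf{Loss-matched chain of interferometers.}
Each box is a lossy MZI, including the link that feeds it, with a local coherent input $\alpha_j$.
A beam splitter (tap) sends a fraction $T_j$ of the dark output to the dark input of the next MZI.
The rest goes to a local BHD, which measures $\hat Q_j$.}
\label{fig1}
\end{figure*}

\textbf{The chained sensor network.}\\

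The network is drawn in Fig.~\ref{fig1}.
Node $j$ has input modes $a_j$ and $b_j$, relative phase $\theta_j$ and transmission $0<\eta_j<1$, with $\Lambda_j=1/\eta_j-1$.
Mode $a_j$ is in a coherent state of real amplitude $\alpha_j$.
The whole squeezed vacuum, with $\bar n_s=\sinh^2r$ photons, enters $b_1$.
As in Ref.~\cite{Yan}, the working point is the dark fringe $\bm\theta=0$, and $\nt$ is estimated from a linear combination of the BHD outcomes.

The mechanism is simplest for equal nodes and $T_j=\eta$.
Let $\hat q_j=\hat b_j+\hat b_j^\dag$, and let $\hat q^{\rm loss}_j$ be the vacuum quadrature admitted by the loss.
Keeping the mean signal to first order,
\be \label{step}
\hat q_{j+1}+\sqrt\Lambda\,\hat Q_j=\hat q_j+\alpha_j\theta_j+\sqrt\Lambda\,\hat q_j^{\rm loss}.
\ee
The vacuum that enters the tap cancels between the forwarded beam and the local outcome.
Summing over $j$ cancels all intermediate $\hat q_j$.
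Each signal then has full weight, while the input noise appears only once.
This remains true even if almost no light travels from the first node to the last.

For arbitrary weights, losses and taps $T_j<1$, the exact variance at the working point is
\begin{align} \label{general}
\Delta^2(\nt)={}&e^{-2r}t_1^2+\sum_{j=1}^d\Lambda_jt_j^2\nonumber\\
&+\sum_{j=1}^{d-1}\frac{\big(t_{j+1}-\sqrt{T_j/\eta_j}\;t_j\big)^2}{1-T_j},
\end{align}
where $t_j=\nu_j/\alpha_j$.
This and all later results are derived in the Supplemental Material.
We give $\alpha_j$ the sign of $\nu_j$, connect the nodes in order of nonincreasing $t_j$, and choose
\be \label{match}
T_j=\eta_j\,t_{j+1}^2/t_j^2 .
\ee
The last sum in Eq.~(\ref{general}) vanishes, leaving
\be \label{max}
\Delta^2(\nt)_{\rm chain}=e^{-2r}\max_jt_j^2+\sum_j\Lambda_jt_j^2 .
\ee
The best star with the same intensities has $\sum_jt_j^2$ in place of $\max_jt_j^2$.
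For equal losses and the allocation $\alpha_j^2\propto|\nu_j|$ of Ref.~\cite{Yan}, we obtain our main result,
\be \label{main}
\Delta^2(\nt)_{\rm chain}=\frac{\lVert\bm\nu\rVert_\infty\,e^{-2r}+\Lambda}{\bar n_T}\qquad{\rm for}\ \ \alpha_j^2\gg\bar n_s ,
\ee
where $\lVert\bm\nu\rVert_\infty=\max_j|\nu_j|$.
It is smaller than Eq.~(\ref{star}) whenever two or more weights are nonzero.
The average, staggered and antisymmetric signals of Ref.~\cite{Yan} all have $\lVert\bm\nu\rVert_\infty=1/d$.

We next ask whether a more elaborate protocol could do better.
Consider any protocol that uses each node once per shot, in an order fixed in advance, and number the nodes in that order.
The probe, the operations between nodes and the measurement are arbitrary (see Methods).
For each $j$, every locally unbiased estimator obeys
\be \label{bound}
\Delta^2(\nt)\ \geq\ \frac{\nu_j^2}{4\Delta^2\hat H_j}+\sum_{k=j}^d\frac{\Lambda_k\nu_k^2}{\bar n_k}.
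\ee
Here $\bar n_k$ is the mean number of photons entering node $k$, and $\hat H_j=(\hat a_j^\dag\hat b_j-\hat b_j^\dag\hat a_j)/(2i)$ generates the $j$th phase shift.
We express finite squeezing by the condition
\be \label{finite}
4\Delta^2\hat H_j\leq e^{2r}\bar n_j .
\ee
It holds whenever a coherent state meets light whose quadrature variances are at most $e^{2r}$, as in both the star and the chain.

Take equal losses, $|\nu_j|=1/d$ and $\bar n_j\leq\bar n_T/d$.
Imposing Eq.~(\ref{finite}) on the first node alone gives
\be \label{tight}
\Delta^2(\nt)\ \geq\ \frac{e^{-2r}/d+\Lambda}{\bar n_T}.
\ee
The chain with $\alpha_j^2=\bar n_T/d-\bar n_s$ meets these constraints and attains Eq.~(\ref{tight}) with $\bar n_T-d\bar n_s$ in place of $\bar n_T$.
It is therefore optimal in the bright regime for all $d$, $r$ and $\eta$.
For general intensities and losses, with Eq.~(\ref{finite}) imposed at every node, each term of Eq.~(\ref{max}) is separately a lower bound in this regime.
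The chain is then within a factor of two of the optimum, and it is optimal whenever all $t_j$ are equal.

Finally, the serial connection is necessary.
Every parallel probe with $4\,{\rm Cov}(\hat{\bm H})\leq e^{2r}{\rm diag}(\bar n_j)$ obeys
\be \label{parallel}
\Delta^2(\nt)\ \geq\ \sum_j(e^{-2r}+\Lambda_j)\frac{\nu_j^2}{\bar n_j}.
\ee
Hence a star cannot improve on Eq.~(\ref{star}) by changing its measurement or by feeding its dark ports from more squeezers of strength $r$.\\

\textbf{Results.}\\

We first evaluate the bright regime with the parameters of Ref.~\cite{Yan}: $d=6$, $r=0.75$ and $\eta=0.88$.
Equation~(\ref{star}) lies 4.4~dB below the SQL $1/\bar n_T$, in agreement with their measurement.
Equation~(\ref{main}) lies 7.6~dB below it, with the full 12\% loss charged at every step.
To match this, the star would need a source squeezed by 14.3~dB instead of 6.5~dB.
The factor $1/d$ is an interference effect and persists at $r=0$.
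A chain with no squeezer therefore outperforms the squeezed star once $d>e^{2r}$, which here means $d\geq5$.

Table~\ref{tab1} shows the role of the taps.
Without them, the intensities must be graded to compensate the attenuation, and the average phase has variance
\be \label{untapped}
\Delta^2(\nt)_{\rm no\ taps}=\frac{(e^{-2r}+\eta^{-d}-1)(1-\eta^d)}{(1-\eta)\,d^2\,\bar n_T}.
\ee
This is competitive for short chains but grows exponentially with $d$.
The matched chain instead converges to the loss limit.

\begin{table}[t]
\caption{\textbf{Scaling with the number of sensors.}
Values of $\bar n_T\Delta^2(\nt)$ for the average phase, with $r=0.75$ and $\eta=0.88$.
The chain without taps is unequally illuminated, so Eq.~(\ref{tight}) does not apply to it.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $d=6$ & $d=20$ & $d=50$\\ \hline
Star, Eq.~(\ref{star}) & 0.359 & 0.359 & 0.359\\
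Chain without taps, Eq.~(\ref{untapped}) & 0.171 & 0.233 & 1.98\\
Matched chain, Eq.~(\ref{main}) & 0.174 & 0.148 & 0.141\\
Loss limit $\Lambda$ & 0.136 & 0.136 & 0.136
\end{tabular}
\end{ruledtabular}
\end{table}

The chain also suppresses detector noise.
Let the BHDs have efficiency $\eta_D$, counted separately from $\eta$, and let $\Lambda_D=1/\eta_D-1$.
For $|\nu_j|=1/d$,
\be \label{detector}
\Delta^2(\nt)_{\rm chain}=\frac1{\bar n_T}\bigg(\frac{e^{-2r}+\Lambda_D}{d}+\frac{\Lambda}{\eta_D}\bigg).
\ee
The star has the same expression without the factor $1/d$.
When $(d-1)\Lambda_D>e^{-2r}$, the chain outperforms even an infinitely squeezed star with the same detectors.

The gain extends to low intensity, where the squeezed photons are a significant part of the budget.
We count them again at each node they enter.
For $|\nu_j|=1/d$ this gives $\bar n_T=\bar n_c+\kappa\bar n_s$, with $\bar n_c=\sum_j\alpha_j^2$ and $\kappa=(1-\eta^{2d})/(1-\eta^2)$.
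Optimizing the squeezing yields
\be \label{low}
\min_r\Delta^2(\nt)_{\rm chain}=\frac{1}{d\kappa}\,\mathcal E\Big(\frac{\bar n_T}{\kappa},d\Lambda\Big),
\ee
where
\be \label{E}
\mathcal E(N,\lambda)=\frac{1+\lambda(2N+1)+\sqrt{(1+\lambda)^2+4\lambda N}}{2N(N+1)}.
\ee
The optimized star gives $\mathcal E(\bar n_T,\Lambda)$.
Equation~(\ref{low}) is strictly smaller for every $\bar n_T>0$, every $\eta$ and every $d\geq2$.
As $\bar n_T\to0$, the prefactor $1+\Lambda$ of Ref.~\cite{Yan} becomes $1/d+\Lambda$.
At their largest low-intensity budget, $\bar n_T=3.29$, the variance per shot falls from $0.134$ to $0.077$.
As $\eta\to1$, Eq.~(\ref{low}) tends to $1/[\bar n_T(\bar n_T+d)]$, so Heisenberg scaling is retained.
We do not claim that the chain is optimal at low intensity.

A single setting of the chain also serves many linear combinations.
With $\alpha_j=\alpha$ and $T_j=\eta$, the same data estimate every $\nt$, with
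\be \label{smooth}
\alpha^2\Delta^2(\nt)=e^{-2r}\nu_1^2+\Lambda\lVert\bm\nu\rVert_2^2+\sum_{j=1}^{d-1}\frac{(\nu_{j+1}-\nu_j)^2}{1-\eta}.
\ee
Let $\bm\nu$ be any combination of the $M$ smoothest profiles, $\cos[\pi k(j-\tfrac12)/d]$ with $0\leq k<M$. Then
\be \label{many}
\frac{\alpha^2\Delta^2(\nt)}{\lVert\bm\nu\rVert_2^2}\leq\Lambda+\frac{2M-1}{d}e^{-2r}+\frac{\pi^2(M-1)^2}{(1-\eta)d^2}.
\ee
By Eq.~(\ref{bound}), no protocol with the same bright illumination can bring the left side below $\Lambda$, even for one $\bm\nu$.
The chain approaches this value on the whole $M$-dimensional space as $M/d\to0$.
A star with one squeezer improves one combination and leaves an $(M-1)$-dimensional subspace at $1+\Lambda$.
For $d=100$ and $M=5$, Eq.~(\ref{many}) gives $0.29$, compared with $1.14$.
In exchange, rapidly varying profiles are measured less well than in the star, unless the signs of the $\alpha_j$ are reset to follow them.

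Lastly, the available links may not form a chain.
We describe a general layout by a directed acyclic graph.
Each edge $\ell$ has transmission $\eta_\ell$, and $d$ of the edges are the MZIs.
Each vertex $z$ holds a passive circuit, one vertex $z_0$ holds the nonclassical source, and some vertices hold detectors.
In the bright limit, the smallest variance over all circuits, admissible source states and measurements (see Methods) is the value of the linear program
\be \label{LP}
V=\min\Big(e^{-2r}\sigma+\sum_zu_z+\sum_\ell\Lambda_\ell f_\ell\Big).
\ee
The variables $\sigma,u_z,x_z,f_\ell$ are nonnegative and obey
\be \label{flow}
\sigma\,\delta_{z,z_0}+u_z+\sum_{\ell\ {\rm into}\ z}\frac{f_\ell}{\eta_\ell}=x_z+\sum_{\ell\ {\rm out\ of}\ z}f_\ell ,
\ee
with $f_j\geq\nu_j^2/\bar n_j$ on the MZI edges and $x_z=0$ at vertices without detectors.
The flow is the squared weight that the estimator gives to each beam: $\sigma$ for the squeezed input, $u_z$ for vacuum inputs and $x_z$ for detected outputs.
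One squeezed vacuum and local BHDs always attain $V$.

A lossy edge multiplies the flow by $1/\eta_\ell$.
The chain sends the surplus to its detectors, but the surplus can also feed further sensors.
In this way a branching network attains $(e^{-2r}/d+\Lambda)/\bar n_T$ with at most $1+\lceil\ln d/\ln(1/\eta)\rceil$ MZIs on any optical path.
For $\eta\leq1/2$, a binary tree suffices.\\

\textbf{Discussion and Conclusions.}\\

Connecting the dark ports of a sensor network in series, with taps matched to the loss, divides its input and detector noise by the number of sensors.
For the average of equally illuminated bright sensors, this reaches the limit set by quantum mechanics at the given squeezing.
A star approaches the loss limit only as its squeezing diverges.
The chain approaches it as the network grows, with fixed squeezing and fixed exposure of each sample.

Several conditions matter for an implementation.
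We have assumed that links between nodes are as good as the links of the star, that the beams are phase locked, and that loss is the only noise.
The nodes are sampled at different times, so the transit time must be short compared with the signal period or be matched to it.
Branching reduces this delay.
For weights of unequal size, Eq.~(\ref{match}) may require reordering the nodes.
If the order is fixed, Eq.~(\ref{LP}) gives the best passive setting.
The exact optimum over active protocols with unequal $t_j$ remains open.\\

\textbf{Methods.}\\

{\it Model and resources.}
Node $j$ applies $e^{-i\theta_j\hat H_j}$ and a pure loss of transmission $\eta_j$ on both modes.
These operations commute, so $\eta_j$ can include the link that feeds the node.
Photons are counted before the loss and at the working point: $\bar n_j=\langle\hat a_j^\dag\hat a_j+\hat b_j^\dag\hat b_j\rangle$ and $\bar n_T=\sum_j\bar n_j$.
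For the star this is the count used in Ref.~\cite{Yan}.
For the chain, $\alpha_j^2\leq\bar n_j\leq\alpha_j^2+\bar n_s$.
Equations~(\ref{main}), (\ref{untapped}) and (\ref{detector}) are exact if $\bar n_T$ is replaced by $\bar n_c$.
Nodes with zero weight are left out when the network is designed for a single $\bm\nu$.
Vacuum quadratures have unit variance.

{\it Scope of the bounds.}
An estimator $\hat X$ is locally unbiased if $\langle\hat X\rangle=0$ and $\partial\langle\hat X\rangle/\partial\theta_j=\nu_j$ for all $j$ at $\bm\theta=0$.
All $d$ phases are thus unknown.
We make the usual regularity assumptions: $\hat X$ and the $\hat H_j$ have finite second moments, and derivatives can be taken inside expectation values.
Equation~(\ref{bound}) allows noiseless ancillas and any $\bm\theta$-independent operations between the nodes, including amplification, measurement with feed-forward and error correction.
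Only the lost light is inaccessible.

In Eq.~(\ref{LP}), a link may carry any finite number of modes.
Each vertex applies a lossless linear circuit to its incoming modes and to fresh coherent or vacuum inputs.
The source may emit any state of finitely many modes, Gaussian or not, in which every normalized quadrature has variance at most $e^{2r}$ and the photon number has a finite second moment.
Modes that are not sent onward are discarded or, at vertices with detectors, enter an arbitrary joint measurement.
The bright limit scales all $\bar n_j$ to infinity at a fixed source state.
Equation~(\ref{finiteLP}) bounds the error at finite intensity.

\onecolumngrid
\bigskip
\begin{center}{\bf Supplemental Material}\end{center}

Here we prove the results stated in the main text.
We write $\hat q[c]=\hat c+\hat c^\dag$ for any mode $c$, so that $\hat q_j=\hat q[b_j]$.\\

{\bf Probe state.}
The independent inputs are the squeezed vacuum in $b_1$, with $\Delta^2\hat q_1=e^{-2r}$, the coherent states in the $a_j$, the loss vacua $h_j$ and the tap vacua $v_j$.
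The dark output of node $j$ is
\be \label{node}
\tilde b_j=\sqrt{\eta_j}\Big(\hat b_j\cos\frac{\theta_j}{2}+\hat a_j\sin\frac{\theta_j}{2}\Big)+\sqrt{1-\eta_j}\,\hat h_j .
\ee
The tap produces the next input and the detected mode,
\be \label{tap}
\hat b_{j+1}=\sqrt{T_j}\,\tilde b_j+\sqrt{1-T_j}\,\hat v_j,\qquad
\hat m_j=\sqrt{1-T_j}\,\tilde b_j-\sqrt{T_j}\,\hat v_j ,
\ee
with $T_d=0$ and $\hat Q_j=\hat q[m_j]$.
At $\bm\theta=0$, mode $b_j$ is an attenuated squeezed vacuum with $\bar n_s\prod_{k<j}\eta_kT_k$ photons.
For $T_k=\eta_k=\eta$, these numbers sum to $\kappa\bar n_s$.

Let $\hat p_j=(\hat b_j-\hat b_j^\dag)/i$.
If $a_j$ is coherent and independent of $b_j$, normal ordering in $\hat a_j$ gives
\be
4\Delta^2\hat H_j=\alpha_j^2\,\Delta^2\hat p_j+\langle\hat b_j^\dag\hat b_j\rangle .
\ee
Thus $\Delta^2\hat p_j\leq e^{2r}$ implies Eq.~(\ref{finite}).
In a parallel network one also has $4\,{\rm Cov}(\hat H_j,\hat H_k)=\alpha_j\alpha_k{\rm Cov}(\hat p_j,\hat p_k)$ for $j\neq k$.
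The hypothesis of Eq.~(\ref{parallel}) then follows from ${\rm Cov}(\hat{\bm p})\leq e^{2r}$, which holds for any number of squeezers of strength at most $r$ followed by a passive circuit.\\

{\bf BHD measurements and phase sensitivity.}
Solving Eq.~(\ref{tap}) for $\tilde b_j$ and $\hat b_{j+1}$ gives
\be
\hat q[\tilde b_j]=\frac{\hat Q_j+\sqrt{T_j}\,\hat q[v_j]}{\sqrt{1-T_j}},\qquad
\hat q_{j+1}=\frac{\sqrt{T_j}\,\hat Q_j+\hat q[v_j]}{\sqrt{1-T_j}} .
\ee
With $t_j=\nu_j/\alpha_j$ and $t_{d+1}=0$, it follows that
\be \label{local}
\frac{t_j}{\sqrt{\eta_j}}\,\hat q[\tilde b_j]-t_{j+1}\hat q_{j+1}=w_j\hat Q_j-\mu_j\,\hat q[v_j],\qquad
w_j=\frac{t_j/\sqrt{\eta_j}-\sqrt{T_j}\,t_{j+1}}{\sqrt{1-T_j}},\qquad
\mu_j=\frac{t_{j+1}-\sqrt{T_j/\eta_j}\,t_j}{\sqrt{1-T_j}} .
\ee
Note that $\mu_d=0$.
We use the estimator $\hat X=\sum_jw_j\hat Q_j$.
Summing Eq.~(\ref{local}) over $j$ and inserting Eq.~(\ref{node}) gives an identity valid for all $\bm\theta$:
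\be \label{X}
\hat X=t_1\hat q_1+\sum_{j=1}^d\sqrt{\Lambda_j}\,t_j\,\hat q[h_j]+\sum_{j=1}^{d-1}\mu_j\,\hat q[v_j]
+\sum_{j=1}^dt_j\Big[\hat q[a_j]\sin\frac{\theta_j}{2}-\hat q_j\Big(1-\cos\frac{\theta_j}{2}\Big)\Big].
\ee
Since $\langle\hat q[a_j]\rangle=2\alpha_j$, at $\bm\theta=0$ we have $\langle\hat X\rangle=0$ and $\partial\langle\hat X\rangle/\partial\theta_j=t_j\alpha_j=\nu_j$.
At that point the last sum vanishes and the other terms are independent.
Therefore $\Delta^2\hat X=e^{-2r}t_1^2+\sum_j\Lambda_jt_j^2+\sum_j\mu_j^2$, which is Eq.~(\ref{general}).
The $\hat Q_j$ commute, so one shot provides this estimator for every $\bm\nu$.\\

{\bf Optimization of the sensor network.}
If $t_1\geq\dots\geq t_d>0$, Eq.~(\ref{match}) gives $0<T_j\leq\eta_j<1$ and $\mu_j=0$.
This proves Eq.~(\ref{max}).
Setting $\alpha_j^2=|\nu_j|\bar n_c$ gives $t_j^2=|\nu_j|/\bar n_c$ and hence Eq.~(\ref{main}).

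For $|\nu_j|=1/d$ and equal losses, all $t_j$ equal $t=(d\bar n_c)^{-1/2}$ and $T_j=\eta$.
The estimator weights are $w_j=\sqrt\Lambda\,t$ for $j<d$ and $w_d=\sqrt{1+\Lambda}\,t$.
A detector of efficiency $\eta_D$, once its outcome is divided by $\sqrt{\eta_D}$, adds independent noise of variance $\Lambda_D$ to $\hat Q_j$.
The total addition is $\Lambda_D\sum_jw_j^2=\Lambda_D(\Lambda+1/d)/\bar n_c$, which proves Eq.~(\ref{detector}).

Without taps, only the last dark output is measured.
Its response to $\theta_j$ is $\eta^{(d-j+1)/2}\alpha_j$, so an unbiased estimate of the average requires $t_j=t_1\eta^{-(j-1)/2}$.
The variance is then $e^{-2r}t_1^2+\Lambda\sum_jt_j^2=t_1^2(e^{-2r}+\eta^{-d}-1)$.
The photon number is $\bar n_c=\sum_j(dt_j)^{-2}=(1-\eta^d)/[(1-\eta)d^2t_1^2]$.
Eliminating $t_1$ gives Eq.~(\ref{untapped}).\\

{\bf Finite phase shifts.}
The working range does not shrink as the chain grows.
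Take the uniform matched chain, with $|\alpha_j|=\alpha$ and $t\alpha=1/d$, and suppose $|\theta_j|\leq\vartheta$.
Equations~(\ref{node}) and (\ref{tap}) give $|\langle\hat q_{j+1}\rangle|\leq\eta(|\langle\hat q_j\rangle|+\alpha\vartheta)$, and so $|\langle\hat q_j\rangle|\leq\alpha\vartheta/\Lambda$.
Using $|\theta-2\sin(\theta/2)|\leq|\theta|^3/24$ and $1-\cos(\theta/2)\leq\theta^2/8$ in Eq.~(\ref{X}), we find
\be
|\langle\hat X\rangle-\nt|\leq\vartheta^3\Big(\frac1{24}+\frac1{8\Lambda}\Big).
\ee
Each $\hat q_j$ is a normalized real combination of independent quadratures of variance at most one, so $\Delta^2\hat q_j\leq1$.
Moreover, $\hat q_{j+1}$ equals $\eta\cos(\theta_j/2)\hat q_j$ plus inputs independent of $\hat q_1,\dots,\hat q_j$.
Hence $|{\rm Cov}(\hat q_j,\hat q_k)|\leq\eta^{|j-k|}$, and these bounds sum to at most $d(1+2/\Lambda)$.
The triangle inequality for standard deviations, applied to Eq.~(\ref{X}), gives
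\be
\sqrt{\bar n_c}\,\Delta\hat X\leq\sqrt{\frac{e^{-2r}}{d}+\Lambda}+\frac\vartheta2+\frac{\vartheta^2}{8}\sqrt{1+\frac2\Lambda}.
\ee
The mean signal field adds at most $\alpha^2\vartheta^2/(4\Lambda^2)$ photons to a node.
All these corrections are independent of $d$, and they are relatively small for $\vartheta\ll\min(\Lambda,1)$.\\

{\bf Optimization of the squeezed state.}
We first carry out the standard single-interferometer minimization of $(s+\lambda)/(N-\bar n_s)$ over $\bar n_s<N$, where $s=e^{-2r}$ and $\bar n_s=(s+1/s-2)/4$.
A number $E>0$ is a lower bound on this ratio if and only if $E(N-\bar n_s)\leq s+\lambda$ for all $0<s\leq1$.
Equivalently,
\be
E\Big(N+\frac12\Big)-\lambda\ \leq\ \min_{0<s\leq1}\Big[\Big(1+\frac E4\Big)s+\frac{E}{4s}\Big]=\sqrt{E\Big(1+\frac E4\Big)},
\ee
where the minimum is at $s=\sqrt{E/(E+4)}$.
The largest such $E$ is the larger root of $N(N+1)E^2-[1+\lambda(2N+1)]E+\lambda^2=0$, which is Eq.~(\ref{E}).

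The star has variance $(s+\Lambda)/(\bar n_T-\bar n_s)$~\cite{Yan}, with minimum $\mathcal E(\bar n_T,\Lambda)$.
The chain has variance
\be
\frac{s/d+\Lambda}{\bar n_T-\kappa\bar n_s}=\frac1{d\kappa}\,\frac{s+d\Lambda}{\bar n_T/\kappa-\bar n_s},
\ee
which proves Eq.~(\ref{low}).
To compare the two, let the optimal star use $n$ squeezed photons, and give the chain $n/\kappa$.
Both then have the same $\bar n_c$.
Write $s(n)=(\sqrt{n+1}+\sqrt n)^{-2}$.
For $d\geq2$ we have $1\leq\kappa<d$, and so
\be
\frac{s(n/\kappa)}{d}=\frac{\kappa}{d}\,\big(\sqrt{n+\kappa}+\sqrt n\big)^{-2}\leq\frac\kappa d\,s(n)<s(n).
\ee
The chain therefore has strictly smaller variance.\\

{\bf Many linear combinations.}
Equation~(\ref{smooth}) is Eq.~(\ref{general}) with $\alpha_j=\alpha$ and $T_j=\eta_j=\eta$.
The quadratic form $\sum_j(\nu_{j+1}-\nu_j)^2$ is the Laplacian of a path.
Its orthonormal eigenvectors are $\phi^{(0)}_j=d^{-1/2}$ and $\phi_j^{(k)}=(2/d)^{1/2}\cos[\pi k(j-\frac12)/d]$ for $1\leq k<d$, with eigenvalues $4\sin^2(\pi k/2d)\leq\pi^2k^2/d^2$.
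On the span of the first $M$ of them, the Cauchy-Schwarz inequality gives
\be
\nu_1^2\leq\lVert\bm\nu\rVert_2^2\sum_{k<M}\big(\phi_1^{(k)}\big)^2\leq\frac{2M-1}{d}\,\lVert\bm\nu\rVert_2^2 .
\ee
These two facts prove Eq.~(\ref{many}).
A star with splitting ratios $P_j$ has $\alpha^2\Delta^2(\nt)=(1+\Lambda)\lVert\bm\nu\rVert_2^2-(1-e^{-2r})(\sum_j\nu_j\sqrt{P_j})^2$~\cite{Yan}.
It gains nothing on the hyperplane $\sum_j\nu_j\sqrt{P_j}=0$.\\

{\bf Quantum Cram\'er-Rao bound.}
Like the purification bounds of Refs.~\cite{Escher,DM,Albarelli,Kurdzialek}, the proof uses the fact that operations on the lost light cannot affect the estimate.
We derive the form needed here directly.

Purify the probe, replace all intermediate operations and measurements by unitaries on a larger space, and represent the estimator by a self-adjoint operator $\hat X$.
Let $\Psi$ be the initial pure state.
It includes the vacua $h_j'$ and $h_j$ that enter modes $a_j$ and $b_j$ through the loss.
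We use the Heisenberg picture at $\bm\theta=0$.
Local unbiasedness then reads
\be \label{unbiased}
\langle\Psi|\hat X\Psi\rangle=0,\qquad\nu_j=i\langle[\hat H_j,\hat X]\rangle=2\,{\rm Im}\langle\hat X\Psi|\hat H_j\Psi\rangle .
\ee
The modes lost at node $j$ are
\be
\hat A_j=\sqrt{1-\eta_j}\,\hat a_j-\sqrt{\eta_j}\,\hat h_j',\qquad\hat B_j=\sqrt{1-\eta_j}\,\hat b_j-\sqrt{\eta_j}\,\hat h_j .
\ee
The self-adjoint operator $\hat L_j=(\hat A_j^\dag\hat B_j-\hat B_j^\dag\hat A_j)/(2i)$ acts only on lost light, whereas $\hat X$ acts only on accessible systems.
Hence $\langle\hat X\Psi|\hat L_j\Psi\rangle$ is real.
Since $\hat h_j\Psi=\hat h_j'\Psi=0$,
\be
\hat L_j\Psi=(1-\eta_j)\hat H_j\Psi-\tfrac12\sqrt{\eta_j(1-\eta_j)}\;\xi_j,\qquad
\xi_j=-i\big(\hat h_j'^{\dag}\hat b_j-\hat h_j^\dag\hat a_j\big)\Psi .
\ee
Taking the imaginary part of the overlap with $\hat X\Psi$ and using Eq.~(\ref{unbiased}), we obtain
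\be \label{overlap}
{\rm Im}\langle\hat X\Psi|\xi_j\rangle=\sqrt{\Lambda_j}\,\nu_j .
\ee

By causality, $\hat a_j$ and $\hat b_j$ do not act on the loss inputs of nodes $k\geq j$.
This has three consequences.
First, $\lVert\xi_j\rVert^2=\bar n_j$.
Second, $\xi_j$ has exactly one photon in the loss inputs of node $j$ and none in those of later nodes.
Third, $\chi_j=(\hat H_j-\langle\hat H_j\rangle)\Psi$ has no photon in the loss inputs of nodes $k\geq j$.
The vectors $\chi_j,\xi_j,\xi_{j+1},\dots,\xi_d$ are therefore mutually orthogonal.
Bessel's inequality, with Eqs.~(\ref{unbiased}) and (\ref{overlap}), gives
\be
\lVert\hat X\Psi\rVert^2\geq\frac{|\langle\hat X\Psi|\chi_j\rangle|^2}{\lVert\chi_j\rVert^2}+\sum_{k\geq j}\frac{|\langle\hat X\Psi|\xi_k\rangle|^2}{\lVert\xi_k\rVert^2}
\geq\frac{\nu_j^2}{4\Delta^2\hat H_j}+\sum_{k\geq j}\frac{\Lambda_k\nu_k^2}{\bar n_k}.
\ee
This is Eq.~(\ref{bound}), and $j=1$ gives Eq.~(\ref{tight}).
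For equal losses and any illumination, the Cauchy-Schwarz inequality $\sum_k\nu_k^2/\bar n_k\geq1/\bar n_T$ recovers the loss limit $\Lambda/\bar n_T$.

In a parallel protocol, no $\hat a_j$ or $\hat b_j$ acts on any loss input.
The vector $\chi=\sum_j(\nu_j/\bar n_j)\chi_j$ is then orthogonal to every $\xi_k$.
With $Y=\sum_j\nu_j^2/\bar n_j$, we have $2\,{\rm Im}\langle\hat X\Psi|\chi\rangle=Y$, and the covariance hypothesis gives $4\lVert\chi\rVert^2\leq e^{2r}Y$.
Thus $\chi$ contributes at least $e^{-2r}Y$ to Bessel's inequality, which proves Eq.~(\ref{parallel}).\\

{\bf General passive sensor network.}
We first show that $V$ in Eq.~(\ref{LP}) is attained.
Take an optimal flow and choose one mode on each edge, using $b_j$ on the MZI edges.
At vertex $z$, form the vector of incoming weights $(\sqrt\sigma\,\delta_{z,z_0},\sqrt{u_z},\{\sqrt{f_\ell/\eta_\ell}\})$ and the vector of outgoing weights $(\sqrt{x_z},\{\sqrt{f_\ell}\})$.
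By Eq.~(\ref{flow}) they have equal length.
After padding with zeros, which represent vacuum inputs and unused outputs, a real orthogonal matrix maps the first to the second.
We take this matrix as the circuit at $z$.
It preserves the weighted sum of the $q$ quadratures.

Feed $a_j$ with amplitude $\alpha_j=\nu_j/\sqrt{f_j}$.
Then $\alpha_j^2\leq\bar n_j$, and the squeezed light adds at most $\bar n_s$ photons, which is negligible in the bright limit.
Across edge $\ell$, the weighted quadrature gains $\sqrt{\Lambda_\ell f_\ell}$ times a vacuum quadrature.
On an MZI edge it also gains the mean signal $\sqrt{f_j}\,\alpha_j\theta_j=\nu_j\theta_j$, to first order.
Summing over the graph shows that $\hat X=\sum_z\sqrt{x_z}\,\hat Q_z$ is locally unbiased with variance $V$.

Conversely, take any network allowed in Methods and any locally unbiased estimator $\hat X$, with standard deviation $\Delta$.
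Write $\delta\hat c=\hat c-\langle\hat c\rangle$, and let $\hat N_s$ be the sum of $\delta\hat c^\dag\delta\hat c$ over the source modes.
We prove that
\be \label{finiteLP}
\Delta\ \geq\ \frac{\sqrt V}{1+\omega\sqrt V},\qquad\omega=\frac{\langle\hat N_s^2\rangle^{1/2}}{\min_j|\nu_j|}.
\ee
Since $V\propto1/\bar n_T$ and $\omega$ does not depend on the coherent inputs, the denominator tends to one in the bright limit.

{\it The estimator defines a flow.}
For each mode $c$, put $g(c)=\langle[\hat c,\hat X]\rangle=\langle\hat c^\dag\Psi|\hat X\Psi\rangle-\langle\hat X\Psi|\hat c\Psi\rangle$.
This is linear in $\hat c$, and it vanishes on lost and discarded modes.
Let $f_\ell$ be the sum of $|g|^2$ over the modes entering edge $\ell$.
Define $\sigma$, $u_z$ and $x_z$ in the same way from the source modes, the fresh inputs at $z$ and the modes detected at $z$.
On an edge with loss input $h$, the lost mode is $\sqrt{1-\eta_\ell}\,\hat c-\sqrt{\eta_\ell}\,\hat h$.
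Its $g$ vanishes, so $g(h)=\sqrt{\Lambda_\ell}\,g(c)$, and the transmitted mode has $g=g(c)/\sqrt{\eta_\ell}$.
The unitary circuit at each vertex conserves $\sum|g|^2$.
Hence Eq.~(\ref{flow}) holds, and $x_z=0$ where there is no detector.

{\it The variance is at least the cost of the flow.}
For coherent and vacuum inputs, including the loss inputs, $\delta\hat c\,\Psi=0$.
The vectors $\delta\hat c^\dag\Psi$ are then orthonormal, and $g(c)=\langle\delta\hat c^\dag\Psi|\hat X\Psi\rangle$.
If $\sigma>0$, form the normalized source mode $\hat c_0=\sigma^{-1/2}\sum g(c)^*\hat c$ and its quadrature $\hat p=(\hat c_0-\hat c_0^\dag)/i$.
Since $g(c_0)=\sqrt\sigma$, we have $|\langle[\hat p,\hat X]\rangle|=2\sqrt\sigma$, and so $|\langle\delta\hat p\,\Psi|\hat X\Psi\rangle|\geq\sqrt\sigma$.
The vector $\delta\hat p\,\Psi$ has squared norm at most $e^{2r}$ and is orthogonal to the preceding ones.
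Bessel's inequality gives
\be \label{cost}
\Delta^2\geq e^{-2r}\sigma+\sum_zu_z+\sum_\ell\Lambda_\ell f_\ell .
\ee

{\it Unbiasedness forces flow through each sensor.}
Expand $\hat H_j$ about the mean fields as a constant plus $(\hat Z_j-\hat Z_j^\dag)/(2i)+\hat W_j$, where
\be
\hat Z_j=\langle\hat a_j\rangle^*\delta\hat b_j-\langle\hat b_j\rangle^*\delta\hat a_j,\qquad
\hat W_j=\frac{\delta\hat a_j^\dag\delta\hat b_j-\delta\hat b_j^\dag\delta\hat a_j}{2i}.
\ee
Equation~(\ref{unbiased}) becomes $\nu_j={\rm Re}\,g(Z_j)+2\,{\rm Im}\langle\hat X\Psi|\hat W_j\Psi\rangle$.
The Cauchy-Schwarz inequality gives $|g(Z_j)|\leq\sqrt{\bar n_jf_j}$.
The operator $2\hat W_j$ is the difference of $\delta\hat c^\dag\delta\hat c$ between the two arms of the MZI.
The arms are orthonormal passive combinations of the network inputs.
Therefore $(2\hat W_j)^2\leq\hat N^2$, where $\hat N$ is the sum of $\delta\hat c^\dag\delta\hat c$ over all inputs.
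Since $\hat N\Psi=\hat N_s\Psi$, we conclude that
\be
\sqrt{\bar n_jf_j}\ \geq\ |\nu_j|-\langle\hat N_s^2\rangle^{1/2}\Delta\ \geq\ |\nu_j|(1-\omega\Delta).
\ee
If $\omega\Delta<1$, the flow divided by $(1-\omega\Delta)^2$ satisfies all constraints of the linear program.
Equation~(\ref{cost}) then gives $\Delta\geq(1-\omega\Delta)\sqrt V$.
The same inequality is trivial if $\omega\Delta\geq1$.
Rearranging it proves Eq.~(\ref{finiteLP}).\\

{\bf Branching sensor network.}
Take equal nodes with $\nu_j^2/\bar n_j=y=1/(d\bar n_T)$, and let all link losses be included in $\eta$.
Set $\sigma=y$, $u_z=0$ and $f_j=y$.
Each MZI takes flow $y$ and returns $(1+\Lambda)y$.
After layers containing $N$ MZIs in total, the available flow is $(1+\Lambda N)y$.
It can supply a new layer of $\lfloor1+\Lambda N\rfloor\geq\Lambda N$ MZIs.
Starting from $N=1$, each full layer thus multiplies $N$ by at least $1+\Lambda=1/\eta$, so $1+\lceil\ln d/\ln(1/\eta)\rceil$ layers suffice.
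The unused flow is detected.
The cost is $(e^{-2r}+d\Lambda)y=(e^{-2r}/d+\Lambda)/\bar n_T$, and the construction above turns this flow into a network with that variance.
For $\eta\leq1/2$, each MZI returns at least $2y$ and can supply two others directly.

\end{document}
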